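# Local homogeneity of CR manifolds is decided by a jet of bounded order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zaitsev proved that a real-analytic CR manifold whose germs are equivalent to every finite order is locally homogeneous under a Lie group. We show that one explicit order, depending only on the dimension, suffices. We also extend the theorem to smooth CR manifolds that are locally embeddable or finitely nondegenerate. We then prove that all weak equivalence orbits of an arbitrary real-analytic CR manifold are real-analytic submanifolds. This removes the nondegeneracy hypothesis from the theorem of Della Sala, Juhlin and Lamel on equivalence loci. An example shows that their other hypothesis, minimality, cannot be removed.

## 1. Introduction

Throughout, $\rho\in\{\infty,\omega\}$. A CR manifold of class $C^\rho$ is a $C^\rho$ manifold $M$ with an involutive $C^\rho$ subbundle $\mathcal V\subset\mathbb CTM$ such that $\mathcal V\cap\bar{\mathcal V}=0$. It need not be connected. Put $m=\dim M\ge1$ and $n=\operatorname{rank}\mathcal V$. A germ $(M,p)$ is *embeddable* if it carries $m-n$ CR functions of class $C^\rho$ with independent differentials. Real-analytic germs are embeddable.

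As in [Z], a germ of diffeomorphism $h:(M,p)\to(M',p')$ is a *$k$-equivalence* if $h^*\mathcal V'$ and $\mathcal V$ have the same $(k-1)$-jet at $p$. This depends only on the $k$-jet of $h$. We call $M$ *$k$-homogeneous* if any two of its germs are $k$-equivalent. Set
$$O_k(p)=\{q:(M,q)\text{ is $k$-equivalent to }(M,p)\},\qquad O(p)=\bigcap_kO_k(p).$$
The set $O(p)$ is the *weak equivalence orbit* of $p$. The *equivalence locus* $E(p)\subset O(p)$ consists of the points whose germs are CR-equivalent to $(M,p)$ by a $C^\rho$ diffeomorphism.

### Known results

Extending Loboda's result for hypersurfaces in $\mathbb C^2$, Zaitsev [Z, Theorems 1.2 and 1.4] proved the following for real-analytic $M$. If $O(p)$ is not contained, near $p$, in a real-analytic submanifold of smaller dimension, then a Lie group acts locally transitively near $p$ by CR automorphisms. The proof uses analyticity and, through [BRZ], equivalence to all orders.

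Della Sala, Juhlin and Lamel [DJL] proved that $E(p)$ is a locally closed real-analytic submanifold when $M$ is real-analytic, minimal and holomorphically nondegenerate. (For real-analytic manifolds, minimality is the same as finite type.) Kossovskiy and Shafikov [KS] showed that formally equivalent nonminimal germs need not be biholomorphically equivalent.

Finite-order criteria for homogeneity go back to Singer's theorem on Riemannian metrics [S]. They are known for Cartan geometries [P], and so for classes of CR structures with a canonical Cartan connection. General CR structures can have infinite-dimensional symmetry and are not covered by these results.

### New results

Put
$$\nu=m^2,\qquad k_0=(m+1)(\nu+1),\qquad \kappa=\kappa(m)=k_0+m\binom{m+\nu}{m}+1 .$$

**Theorem A.** *Let $M$ be a $\kappa(m)$-homogeneous CR manifold of class $C^\rho$ and dimension $m$. There is a real-analytic CR germ $M_*=N_*\times\mathbb R^b\times\mathbb C^a$, with $N_*$ finitely nondegenerate and of finite type, such that:*

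1. *a Lie group of dimension at most $m\binom{m+\nu}{m}$ acts locally transitively on $M_*$ by CR automorphisms;*
2. *every germ of $M$ is formally equivalent to $M_*$;*
3. *every germ of $M$ that is embeddable or finitely nondegenerate is CR-equivalent to $M_*$ by a $C^\rho$ diffeomorphism.*

Thus, for a connected smooth CR manifold that is locally embeddable or finitely nondegenerate, the following are equivalent:

- $M$ is $\kappa(m)$-homogeneous;
- all germs of $M$ are CR-equivalent;
- near every point there is a transitive local Lie group action by CR automorphisms.

The CR structure is then real-analytic in suitable local coordinates. Applying Theorem A to a disjoint union shows that two such manifolds are locally CR-equivalent as soon as one pair of their germs is $\kappa(m)$-equivalent.

The hypothesis need not be checked at all points.

**Corollary.** *Suppose that $O_\kappa(p)$ is dense in a neighbourhood of $p$, or that $M$ is connected and real-analytic and $O_\kappa(p)$ has positive measure. Then a neighbourhood of $p$ is $\kappa$-homogeneous, so Theorem A applies to it.*

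The next theorem describes weak equivalence orbits of every dimension.

**Theorem B.** *Let $M$ be any real-analytic CR manifold and let $p\in M$.*

1. *$O(p)$ is the set of points whose germs are formally equivalent to $(M,p)$. It is a locally closed real-analytic submanifold. Near each of its points it coincides with $O_k(p)$ for some finite $k$.*
2. *$T_pO(p)$ is the space of values at $p$ of formal infinitesimal CR automorphisms.*
3. *If $M$ is of finite type at $p$, then $E(p)=O(p)$, and every vector in $T_pE(p)$ is the value of a real-analytic infinitesimal CR automorphism.*

By part 1, Zaitsev's local hypothesis says that $O(p)$ is open. So Theorems A and B contain both main theorems of [Z], which we do not use. Parts 1 and 3 give the theorem of [DJL] quoted above without holomorphic nondegeneracy.

**Theorem C.**

1. *For every $m\ge3$ there is a real-analytic $(m-2)$-homogeneous CR manifold of dimension $m$ whose germs are not all formally equivalent.*
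2. *There is a smooth CR manifold whose germs are all formally equivalent but not all CR-equivalent.*
3. *There is a connected, everywhere finitely nondegenerate, real-analytic CR manifold with an equivalence locus that is not locally closed.*

So the order in Theorem A must grow with $m$, and the hypotheses in A(3) and B(3) cannot be dropped. We do not determine the optimal order, which for $m\ge3$ lies between $m-1$ and $\kappa(m)=e^{O(m\log m)}$.

## 2. Preliminaries

Write $\mathcal V^\perp$ for the annihilator of $\mathcal V$. For $i\ge0$ define:

- $D_i(p)$, the span of the values at $p$ of iterated brackets of at most $i+1$ sections of $\mathcal V+\bar{\mathcal V}$;
- $\Omega_i(p)$, the span of the values at $p$ of the forms $\mathcal L_{L_1}\cdots\mathcal L_{L_s}\theta$, where $s\le i$, the $L_j$ are sections of $\mathcal V$, and $\theta$ is a section of $(\mathcal V+\bar{\mathcal V})^\perp$.

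By involutivity, $\Omega_i(p)\subset\mathcal V_p^\perp$. By the Leibniz rule, it suffices in both definitions to use members of fixed local frames. The germ is of *finite type* if some $D_i(p)$ equals $\mathbb CT_pM$. It is *finitely nondegenerate* if some $\Omega_i(p)$ equals $\mathcal V^\perp_p$.

For a real vector field $X$ with flow $\phi_\tau$, put $\mathcal L_X\mathcal V=\frac d{d\tau}\big|_0\phi_\tau^*\mathcal V$. This is the homomorphism $L\mapsto[X,L]\bmod\mathcal V$. Infinitesimal CR automorphisms are the solutions of $\mathcal L_X\mathcal V=0$. The condition $\mathcal L_X\mathcal V=O(|x|^k)$ depends only on the $k$-jets of $X$ and $\mathcal V$ at $x=0$.

Fix a dimension $c$ and a rank. Let $S_k$ be the manifold of $(k-1)$-jets at $0$ of subbundles of $\mathbb CT\mathbb R^c$ of that rank. Identifying subspaces with orthogonal projectors makes $S_k$ a real algebraic set. The group $\Gamma_k$ of $k$-jets of diffeomorphisms of $(\mathbb R^c,0)$ acts on $S_k$ by push-forward. The action is given by rational functions with nonvanishing denominators, and its orbits are the $k$-equivalence classes.

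A nonempty semialgebraic set is locally closed near some point; see [BCR] for the semialgebraic facts used here. By homogeneity, semialgebraic orbits and subgroups are locally closed everywhere. This has two standard consequences.

**(J1)** Every $\Gamma_k$-orbit in $S_k$ is an embedded real-analytic submanifold, and the orbit map has local analytic sections.

**(J2)** Semialgebraic subgroups of $\Gamma_k$ are closed and have finitely many components. Hence every decreasing sequence of them stabilizes.

## 3. Effective jet determination

Let $1\le c\le m$, and let $R=\mathbb C[[x_1,\dots,x_c]]$, with maximal ideal $\mathfrak m$. Put $\mathfrak m^s=R$ for $s\le0$.

The first lemma is an effective algebraic substitute for the Segre set theorem of Baouendi, Ebenfelt and Rothschild [BER]. Its proof adapts Krener's accessibility argument [K].

**Lemma 1.** *Let $\mathcal Y$ be a set of derivations of $R$ whose brackets of length at most $m$ span $\mathbb C^c$ at $0$. There are $Y_1,\dots,Y_c\in\mathcal Y$ such that, for every nonzero $f\in R$,*
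$$(Y_1^{s_1}\cdots Y_c^{s_c}f)(0)\ne0\quad\text{for some multi-index $s$ with }|s|\le m\operatorname{ord}f.$$

*Proof.* Let $v(f)$ be the least length of a word $W$ in $\mathcal Y$ with $(Wf)(0)\neq0$. If $\operatorname{ord}f=d$, some product of $d$ brackets of length at most $m$, applied to $f$, is nonzero at $0$. Hence $d\le v(f)\le md$.

The subspaces $R_s=\{v\ge s\}$ satisfy
$$R_sR_{s'}\subset R_{s+s'},\qquad \mathfrak m^s\subset R_s,\qquad YR_s\subset R_{s-1}\quad(Y\in\mathcal Y).$$
Let $A=\bigoplus_s R_s/R_{s+1}$ be the associated graded algebra. Its part of degree at most $s$ has dimension at most $\binom{s+c}{c}$. So $A$ does not contain $c+1$ algebraically independent elements.

Each $Y\in\mathcal Y$ induces a derivation $\hat Y$ of $A$ of degree $-1$. If $g\in A$ is nonzero with top degree $s$, some word of length $s$ sends $g$ to a nonzero constant. So no nonzero proper ideal is stable under all the $\hat Y$.

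Let $\varepsilon:A\to\mathbb C$ be the projection to degree zero. Given $Y_1,\dots,Y_i$, let $\mathfrak p_i$ be the kernel of the algebra homomorphism
$$A\to\mathbb C[\tau_1,\dots,\tau_i],\qquad g\mapsto\sum_s\varepsilon(\hat Y_1^{s_1}\cdots\hat Y_i^{s_i}g)\frac{\tau^s}{s!}.$$
These ideals are prime, $\mathfrak p_0=\ker\varepsilon$, and
$$\mathfrak p_{i+1}=\{g:\hat Y_{i+1}^sg\in\mathfrak p_i\text{ for all }s\ge0\}.$$
As long as $\mathfrak p_i\neq0$, we can therefore choose $Y_{i+1}$ with $\mathfrak p_{i+1}\subsetneq\mathfrak p_i$. Each such step raises the transcendence degree of the domain $A/\mathfrak p_i$, which never exceeds $c$. So we can arrange $\mathfrak p_c=0$.

Apply this to the class of $f$ in degree $v(f)$. It gives a multi-index with $|s|=v(f)$ and $(Y_1^{s_1}\cdots Y_c^{s_c}f)(0)\neq0$. ∎

Call a germ of CR structure $\mathcal W$ on $(\mathbb R^c,0)$ *admissible* if $D_{m-1}(0)=\mathbb C^c$ and $\Omega_m(0)=\mathcal W(0)^\perp$. The next lemma uses an infinitesimal form of the usual reflection identities (compare [BER], [KZ]) and keeps track of the errors.

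**Lemma 2.** *Let $\mathcal W$ be admissible and $k\ge k_0$. Let $X$ be a real vector field with $\mathcal L_X\mathcal W=O(|x|^k)$. If $j_0^\nu X=0$, then $j_0^{\nu+1}X=0$.*

*Proof.* We work with Taylor series. Let $I_i\subset R$ be the ideal generated by the partial derivatives of order at most $i$ of all series $\alpha(X)$ with $\alpha\in\mathcal W^\perp$. Every derivation maps $I_i$ into $I_{i+1}$.

Put $B_i=I_i+\bar I_i$. Since $X$ is real and $\mathcal W^\perp+\bar{\mathcal W}^\perp$ contains all 1-forms, $B_i$ is generated by the derivatives of order at most $i$ of the components of $X$. In particular $B_\nu\subset\mathfrak m$.

For $L\in\mathcal W$ and $\alpha\in\mathcal W^\perp$,
$$L(\alpha(X))=(\mathcal L_L\alpha)(X)+\alpha([L,X])\equiv(\mathcal L_L\alpha)(X)\pmod{\mathfrak m^k}.\tag{1}$$
Thus $LI_0\subset I_0+\mathfrak m^k$. The identity $L\partial_jf=\partial_jLf+[L,\partial_j]f$ then gives, by induction,
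$$LI_i\subset I_i+\mathfrak m^{k-i}.\tag{2}$$

By admissibility and Nakayama's lemma, $\mathcal W^\perp$ is generated by the forms $\alpha=\mathcal L_{L_1}\cdots\mathcal L_{L_s}\theta$ with $s\le m$ and $\theta\in\mathcal W^\perp\cap\bar{\mathcal W}^\perp$. By (1), such a form satisfies
$$\alpha(X)\equiv L_1\cdots L_s(\theta(X))\pmod{\mathfrak m^{k-m}}.$$
Since $\theta(X)\in\bar I_0$, we get $I_0\subset\bar I_m+\mathfrak m^{k-m}$. Conjugating and differentiating,
$$B_i\subset I_{i+m}+\mathfrak m^{k-m-i}.\tag{3}$$

From (2) and (3),
$$L^sB_i\subset B_{i+m}+\mathfrak m^{k-m-i-s}$$
for $L\in\mathcal W$, and by conjugation also for $L\in\bar{\mathcal W}$. Take $Y_1,\dots,Y_c\in\mathcal W\cup\bar{\mathcal W}$ from Lemma 1 and apply this inclusion $c$ times:
$$Y_1^{s_1}\cdots Y_c^{s_c}B_0\subset B_{cm}+\mathfrak m^{k-cm-|s|}.$$
Since $cm\le\nu$ and $k\ge(m+1)(\nu+1)$, the right side lies in $\mathfrak m$ whenever $|s|\le m(\nu+1)$. By Lemma 1, no component of $X$ has order $\nu+1$. ∎

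## 4. Construction of the Lie algebra

We now combine Lemma 2 with Singer's idea of stabilizing isotropy algebras. The outcome is a CR algebra in the sense of [MN].

**Proposition 3.** *Fix an admissible germ $\mathcal W_*$ on $(\mathbb R^c,0)$. Let $\mathcal W_t$, for $t\in\mathbb R^b$ near $0$, be a $C^\rho$ family of CR structures near $0\in\mathbb R^c$. Suppose that all germs $(\mathcal W_t,x)$ are $(\kappa-m)$-equivalent to $\mathcal W_*$.*

*Then there are a real-analytic CR germ $N_*$, depending only on $\mathcal W_*$, and local CR equivalences $\Psi_t:(\mathbb R^c,\mathcal W_t)\to N_*$ that are jointly $C^\rho$ in $(x,t)$ near $0$. A Lie group of dimension at most $c\binom{c+\nu}{c}$ acts locally transitively on $N_*$ by CR automorphisms.*

*Proof.* **Step 1: choice of an order.** Let $\mathfrak a_k$ be the space of $\nu$-jets at $0$ of real vector fields $X$ with $\mathcal L_X\mathcal W_*=O(|x|^k)$. Let $\mathfrak h_k\subset\mathfrak a_k$ consist of the jets with $X(0)=0$. The spaces $\mathfrak h_k$ decrease with $k$ and have dimension at most
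$$m\binom{m+\nu}{m}-m=\kappa-m-k_0-1.$$
So there is a $k$ with $k_0\le k<\kappa-m$ and $\mathfrak h_{k+1}=\mathfrak h_k$. Fix the least such $k$, and put
$$\mathfrak a=\mathfrak a_k,\qquad\mathfrak h=\mathfrak h_k,\qquad\mathfrak q=\{A\in\mathfrak a\otimes\mathbb C:A(0)\in\mathcal W_*(0)\}.$$

For $A,A'\in\mathfrak a$, choose representatives $X,X'$ as in the definition of $\mathfrak a_k$, and set
$$[A,A']=-j^\nu_0[X,X'].$$
By Lemma 2, $A$ and $A'$ determine the $(\nu+1)$-jets of $X$ and $X'$. So this is a well-defined bilinear map into the space of all $\nu$-jets. These data depend only on $\mathcal W_*$.

**Step 2: an $\mathfrak a$-valued form.** Let $s_*\in S_{k+1}$ be the jet of $\mathcal W_*$ and let $H\subset\Gamma_{k+1}$ be its stabilizer. The tangent space of $H$ at the identity consists of the $(k+1)$-jets of fields $X$ with $X(0)=0$ and $\mathcal L_X\mathcal W_*=O(|x|^{k+1})$.

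The $k$-jet of $\mathcal W_t(x+\cdot)$ lies in the orbit of $s_*$. By (J1), it equals $g(x,t)s_*$ for a $C^\rho$ map $g$ into $\Gamma_{k+1}$, defined for $x$ in a small ball $U$ and for small $t$.

Fix $t$ and represent jets by Taylor polynomials. For $u=(x,\gamma)\in P:=U\times H$, put
$$h_u(z)=x+(g(x,t)\gamma)(z).$$
Then
$$j^k_0(h_u^*\mathcal W_t)=j_0^k\mathcal W_*.\tag{4}$$
For $\xi\in T_uP$, define a vector field near $z=0$ by $X_\xi=(D_zh_u)^{-1}\partial_\xi h_u$. We have
$$\partial_\xi(h_u^*\mathcal W_t)=\mathcal L_{X_\xi}(h_u^*\mathcal W_t).$$
By (4), the left side has zero $k$-jet. Using (4) on the right side gives $\mathcal L_{X_\xi}\mathcal W_*=O(|z|^k)$. Thus
$$\omega_t(\xi)=j^\nu_0X_\xi$$
is an $\mathfrak a$-valued 1-form on $P$.

Let $\mathrm{pr}:P\to U$ be the projection. Then
$$X_\xi(0)=Dh_u(0)^{-1}\,\mathrm{pr}_*\xi.\tag{5}$$
If $\xi$ is the velocity of $\tau\mapsto(x,\gamma\exp\tau\eta)$ at $\tau=0$, then $j_0^{k+1}X_\xi=\eta$. So $\omega_t$ maps $\ker\mathrm{pr}_*$ onto $\mathfrak h_{k+1}=\mathfrak h$. Together with (5), this shows that $\mathfrak a/\mathfrak h\cong\mathbb R^c$ and that $\omega_t:T_uP\to\mathfrak a$ is surjective at every point. Formula (5) also gives
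$$\omega_t^{-1}(\mathfrak q)=\mathrm{pr}_*^{-1}(\mathcal W_t).\tag{6}$$

**Step 3: the structure equation.** For coordinate fields $\xi,\xi'$ on $P$, equality of the mixed derivatives of $h_u$ gives
$$\partial_\xi X_{\xi'}-\partial_{\xi'}X_\xi=[X_\xi,X_{\xi'}].$$
Taking $\nu$-jets,
$$d\omega_t(\xi,\xi')+[\omega_t(\xi),\omega_t(\xi')]=0.\tag{7}$$
Since $\omega_t$ is surjective and $d\omega_t$ is $\mathfrak a$-valued, the bracket takes values in $\mathfrak a$. Differentiating (7) and using surjectivity again gives the Jacobi identity. So $\mathfrak a$ is a Lie algebra.

The distribution (6) is involutive, so (7) shows that $\mathfrak q$ is a subalgebra. Moreover $\mathfrak q\cap\bar{\mathfrak q}=\mathfrak h\otimes\mathbb C$, so $\mathfrak h$ is a subalgebra too.

**Step 4: integration.** Let $G$ be a Lie group with Lie algebra $\mathfrak a$. Let $N_*$ be the local leaf space, at the identity $e$, of the left-invariant foliation defined by $\mathfrak h$. The left-invariant distribution $\mathfrak q$ descends to a real-analytic CR structure on $N_*$. Left translations preserve it and act locally transitively.

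Restrict $\omega_t$ to $U\times\{1\}$. By the Maurer–Cartan equation (7), there is a unique map $\Phi_t:U\to G$ with $\Phi_t(0)=e$ and $\Phi_t^{-1}d\Phi_t=\omega_t$. It is obtained by solving an ordinary differential equation along rays, so it is $C^\rho$ in $(x,t)$.

Let $\Psi_t$ be the composition of $\Phi_t$ with the projection to $N_*$. By (5), after left translation its differential at $x$ is
$$Dh_{(x,1)}(0)^{-1}:\mathbb R^c\to\mathbb R^c\cong\mathfrak a/\mathfrak h.$$
This map is invertible and sends $\mathcal W_t(x)$ onto $\mathcal W_*(0)\cong\mathfrak q/(\mathfrak h\otimes\mathbb C)$. Hence $\Psi_t$ is a local CR equivalence. ∎

## 5. Proof of Theorem A and its corollary

**Step 1: constant ranks.** If two CR structures agree up to $O(|x|^\kappa)$, then so do suitable frames of $\mathcal V$ and of $(\mathcal V+\bar{\mathcal V})^\perp$. The resulting spanning sections of $D_i$ and $\Omega_i$ agree up to $O(|x|^{\kappa-i})$. Hence, for $i\le m$, the spaces $D_i$ and $\Omega_i$ have constant rank on $M$ and form subbundles. Every $\kappa$-equivalence preserves these subbundles up to $O(|x|^{\kappa-m})$.

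Each of the two chains is constant from the first place where two consecutive bundles agree. We have $\operatorname{rank}(\mathcal V^\perp/\Omega_0)=n\le m/2$, and $D_0$ is either zero or of rank at least two. Therefore $D:=D_{m-1}$ is involutive, and $\Omega:=\Omega_m$ is stable under $\mathcal L_L$ for every $L\in\mathcal V$.

**Step 2: two foliations.** This step is Freeman's reduction [F] in abstract form. Put $Q=\Omega^\perp$, so that $\mathcal V\subset Q\subset\mathcal V+\bar{\mathcal V}$. The identity
$$L(\alpha(Y))=(\mathcal L_L\alpha)(Y)+\alpha([L,Y])$$
shows that a vector field $Y$ is a section of $Q$ exactly when all fields $\operatorname{ad}L_1\cdots\operatorname{ad}L_s\,Y$, with $s\ge0$ and $L_j\in\mathcal V$, are sections of $\mathcal V+\bar{\mathcal V}$. In particular $[\mathcal V,Q]\subset Q$.

Write $Q=\mathcal V\oplus\bar K$, where $K\subset\mathcal V$ has rank $a$. Since $[\bar K,\bar K]\subset\bar{\mathcal V}$, we have $[Q,Q]\subset\mathcal V+\bar{\mathcal V}$. By the Jacobi identity, sums of brackets of sections of $Q$ are stable under $\operatorname{ad}\mathcal V$. The criterion above now gives $[Q,Q]\subset Q$.

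Thus $F=Q\cap\bar Q=K\oplus\bar K$ is involutive. The bundles $F\subset D$ are invariant under conjugation. By the real Frobenius theorem, near any point there are $C^\rho$ coordinates $(y,x,t)\in\mathbb R^{2a}\times\mathbb R^c\times\mathbb R^b$ with
$$F=\langle\partial_y\rangle,\qquad D=\langle\partial_y,\partial_x\rangle.$$
Since $F\subset Q\subset D$ and $[F,Q]\subset Q$, we have
$$Q=\langle\partial_y\rangle\oplus\mathcal W_t(x),$$
where $\mathcal W_t$ is a family of CR structures in the variable $x$, independent of $y$. Denote by $\mathcal W$ the resulting CR structure on $(x,t)$-space. The projection $\pi(y,x,t)=(x,t)$ maps $\mathcal V$ onto $\mathcal W$, with kernel $K$.

**Step 3: the germs of $\mathcal W_t$ are admissible.** Lifts of a frame of $\mathcal W$, together with a frame of $K$, form a $\pi$-projectable frame of $\mathcal V$. Brackets of projectable fields project to brackets. So brackets of length at most $m$ of sections of $\mathcal W_t+\bar{\mathcal W}_t$ span $\langle\partial_x\rangle$.

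The bundle $\Omega_0$ has a frame of pulled-back forms, and Lie derivatives along projectable fields commute with pull-back. Hence
$$\pi^*\Omega_m(\mathcal W)=\Omega=Q^\perp=\pi^*\mathcal W^\perp.$$
Restricting forms to the slices $t=\text{const}$, to which $\mathcal W$ is tangent, gives $\Omega_m(\mathcal W_t)=\mathcal W_t^\perp$.

**Step 4: these germs are all $(\kappa-m)$-equivalent.** Put $r=\kappa-m$. Take any two points of $M$ and translate the coordinates above so that both points are origins. Use primes for the target. Let $h=(h^y,h^x,h^t)$ be a $\kappa$-equivalence between the two germs.

The differential $dh(0)$ preserves $F$ and $D$, so it is block triangular. Hence $\tilde h(x)=h^x(0,x,0)$ is a local diffeomorphism. Since $h$ preserves $D$ up to order $r$, we have $h^t(0,x,0)=O(|x|^{r+1})$. Since it preserves $Q$ up to order $r$, every section $L$ of $\mathcal W_0$ satisfies
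$$d\tilde h(L(x))\in\mathcal W'_{h^t(0,x,0)}(\tilde h(x))+O(|x|^r)=\mathcal W'_0(\tilde h(x))+O(|x|^r).$$
So $\tilde h$ is an $r$-equivalence.

**Step 5: the product structure.** Fix one of these germs as $\mathcal W_*$ and apply Proposition 3. If $c=0$, let $N_*$ be a point instead. Near every $p\in M$ we obtain a CR submersion
$$\Pi:M\to N_*\times\mathbb R^b,\qquad\Pi(y,x,t)=(\Psi_t(x),t),$$
with the same target germ and with complexified kernel $F$.

The group $G\times\mathbb R^b\times\mathbb C^a$ acts locally transitively on $M_*=N_*\times\mathbb R^b\times\mathbb C^a$. Its dimension is at most $c\binom{c+\nu}{c}+m-c\le m\binom{m+\nu}{m}$. This proves A(1).

If $(M,p)$ is finitely nondegenerate, then $a=0$ and $\Pi$ is a CR equivalence.

Suppose instead that $(M,p)$ is embeddable. The differentials of CR functions span $\mathcal V_p^\perp$, and $\bar K\cap\mathcal V=0$. So there are CR functions $w=(w_1,\dots,w_a)$, vanishing at $p$, with $dw$ injective on $\bar K_p$. A real vector in $F_p$ has the form $L+\bar L$ with $L\in K_p$, and $dw(L+\bar L)=dw(\bar L)$. Hence
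$$(\Pi,w):(M,p)\to M_*$$
is a CR map with invertible differential. Both structures have rank $n$, so it is a CR equivalence. This proves A(3).

In all cases, the formal Frobenius theorem provides formal CR functions whose differentials span $\mathcal V^\perp_p$. The same construction then gives a formal equivalence, which proves A(2). ∎

**Proof of the corollary.** In a chart, $O_\kappa(p)$ is the preimage of an orbit $\Sigma\subset S_\kappa$ under the jet map of $\mathcal V$. So it is locally closed, which settles the first case.

For the second case, let $\Sigma'$ be the real Zariski closure of $\Sigma$. It is $\Gamma_\kappa$-invariant and has the same dimension as $\Sigma$. The frontier of the semialgebraic set $\Sigma'\setminus\Sigma$ has smaller dimension, so some point of $\Sigma$ is interior to $\Sigma$ in $\Sigma'$. By invariance, $\Sigma$ is open in $\Sigma'$.

The points of $M$ whose jets lie in $\Sigma'$ form a closed analytic subset of positive measure. This subset is therefore all of $M$, and $O_\kappa(p)$ is open. ∎

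## 6. Proof of Theorem B

Use analytic coordinates centred at $p$. Let $\sigma_k(x)\in S_k$ be the jet of $\mathcal V(x+\cdot)$. Put $s_k=\sigma_k(0)$ and $\Sigma_k=\Gamma_ks_k$, and let $G_k$ be the stabilizer of $s_k$. In the chart, $O_k:=O_k(p)$ equals $\sigma_k^{-1}(\Sigma_k)$. By (J1), it is the zero set of analytic functions near each of its own points.

**Step 1: formal equivalence.** By (J2), for each $i$ the images of the groups $G_k$ in $\Gamma_i$ stabilize as $k\to\infty$. If $q\in O(p)$, the $k$-jets of $k$-equivalences from $p$ to $q$ form a nonempty coset of $G_k$. The images of these cosets in the $i$-jets therefore stabilize as well. The stable images form a surjective inverse system. An element of its limit is a formal equivalence. The converse follows by truncation.

**Step 2: one neighbourhood in which all $O_k$ are closed, for large $k$.** Let $U_k\subset\Gamma_k$ be the unipotent group of jets with identity linear part. We first check that $U_ks_k$ is closed in $S_k$.

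Writing subspaces as graphs over $\mathcal V(0)$ identifies the jets with value $\mathcal V(0)$ with a real vector space. The group $U_k$ acts on it polynomially, because only matrices that equal the identity at $0$ have to be inverted. By the Kostant–Rosenlicht theorem, orbits of a unipotent group on a complex affine variety are closed [B, Proposition 4.10].

It remains to see that the real points of the complexified orbit form the real orbit. Suppose $us_k$ is real, with $u$ complex. Then $v=u^{-1}\bar u$ stabilizes $s_k$ and satisfies $\bar v=v^{-1}$. Its unipotent square root also stabilizes $s_k$, and $uv^{1/2}$ is real. So $us_k\in U_ks_k$, as required.

Choose $k_1$ such that the groups $G_k$ with $k\ge k_1$ all have the same group of linear parts. Compose $\sigma_{k_1}$ with a local analytic retraction onto $\Sigma_{k_1}$ and a local section of the orbit map. This gives a neighbourhood $W$ of $0$ and an analytic map $g:W\to\Gamma_{k_1}$ such that
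$$O_{k_1}\cap W=\{x\in W:\sigma_{k_1}(x)=g(x)s_{k_1}\}.$$
Let $A(x)$ be the linear part of $g(x)$. We claim that, for $k\ge k_1$,
$$O_k\cap W=\{x\in O_{k_1}\cap W:A(x)^{-1}\sigma_k(x)\in U_ks_k\}.\tag{8}$$
The inclusion $\supset$ is clear. Conversely, suppose $\sigma_k(x)=hs_k$. Then $g(x)^{-1}j^{k_1}h$ lies in $G_{k_1}$, so it has the same linear part as some $\gamma\in G_k$. Thus $A(x)^{-1}h\gamma^{-1}\in U_k$, which proves (8).

It follows that $O_k\cap W$ is a closed analytic subset of $W$ for every $k\ge k_1$.

**Step 3: the defining ideals.** Let $\mathcal I_k\subset\mathbb R\{x\}$ be generated by the germs $f\circ\sigma_k$, where $f$ is analytic near $s_k$ and vanishes on $\Sigma_k$. These ideals increase with $k$. Since $\mathbb R\{x\}$ is Noetherian, there is $k_2\ge k_1$ such that they equal one ideal $\mathcal I$ for all $k\ge k_2$. Let $T$ be the common kernel of the differentials at $0$ of the elements of $\mathcal I$. Then
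$$T=\{v:d\sigma_k(0)v\in T_{s_k}\Sigma_k\}\qquad(k\ge k_2).$$

Let $X$ be an analytic vector field with flow $\phi_\tau$. The jet of $(\phi_\tau)_*\mathcal V$ at $\phi_\tau(x)$ is the image of $\sigma_k(x)$ under the map $z\mapsto\phi_\tau(x+z)-\phi_\tau(x)$. Differentiating at $\tau=0$ gives
$$d\sigma_k(x)X(x)=\eta_x\cdot\sigma_k(x)+j_x^{k-1}(\mathcal L_X\mathcal V).\tag{9}$$
Here $\eta_x=j_0^k(X(x+\cdot)-X(x))\in\operatorname{Lie}\Gamma_k$, and the dot denotes the infinitesimal action. We draw two conclusions.

First, take $x=0$. Since $\eta_0$ can be chosen freely, $v\in T$ if and only if for every $k$ there is a polynomial field $X$ with
$$X(0)=v,\qquad\mathcal L_X\mathcal V=O(|x|^k).\tag{10}$$
The $k$-jets of these fields form an inverse system of finite-dimensional affine spaces. As in Step 1, its limit is nonempty if all its terms are. Hence $T$ is the space of values of formal infinitesimal CR automorphisms.

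Second, the fundamental vector fields of $\Gamma_k$ are tangent to $\Sigma_k$, so they preserve its ideal. Thus (9), with $k=k_2$, shows that for $l\ge k_2$,
$$\mathcal L_X\mathcal V=O(|x|^{l})\quad\Longrightarrow\quad X\mathcal I\subset\mathcal I+(x)^{l-k_2+1}.\tag{11}$$

**Step 4: smoothness.** Choose analytic coordinates $(x',x'')$ such that the components of $x''$ lie in $\mathcal I$ and $T=\{dx''=0\}$. Suppose $\mathcal I\neq(x'')$. Choose a nonzero $f(x')\in\mathcal I$ of least order $d\ge1$. Choose $v\in T$ such that the derivative of the leading form of $f$ along $v$ is nonzero.

By (10) and (11), there are a field $X$ with $X(0)=v$ and an element $\psi\in\mathcal I$ with $Xf=\psi+O(|x|^d)$. Then $\psi(x',0)\in\mathcal I$ has order $d-1$, a contradiction. Hence $\mathcal I=(x'')$.

Shrink $W$ so that $C=O_{k_2}\cap W$ is a connected closed analytic submanifold of $W$, with $T_0C=T$. For $k\ge k_2$, the set $O_k\cap W$ is a closed analytic subset of $C$ by Step 2. It contains a neighbourhood of $0$ in $C$, because $\mathcal I_k=\mathcal I$. By the identity theorem it equals $C$. Therefore
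$$O(p)\cap W=O_{k_2}\cap W=C.$$
The same argument applies at every point of $O(p)$. The local dimension is constant, since formal equivalences transport formal infinitesimal automorphisms. This proves B(1) and B(2).

**Step 5: finite type.** We use the following theorem of Baouendi, Mir and Rothschild [BMR].

> Let $M,M'\subset\mathbb C^N$ be real-analytic generic submanifolds of the same dimension, with $M$ of finite type at $p$. Every formal biholomorphism sending $(M,p)$ into $(M',p')$ agrees, to any prescribed finite order, with a convergent one that does the same.

Embed $(M,p)$ generically in $(\mathbb C^N,0)$. Formal CR functions are restrictions of formal holomorphic functions [BER, §1.7]. So Step 1 and this theorem give $E(p)=O(p)$.

For the last assertion we apply the theorem to the tangent bundle
$$TM=\{(Z,v):Z\in M,\ v\in T_ZM\}\subset\mathbb C^{2N}.$$
If $r$ is a defining map of $M$, then $TM$ is defined by $r=0$ and $\operatorname{Re}(r_Zv)=0$. Hence $TM$ is generic.

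A field $Y:M\to\mathbb C^N$ tangent to $M$ has two lifts tangent to $TM$, namely $Y^{\rm c}=(Y,dY(v))$ and $Y^{\rm v}=(0,Y)$. Both lifts commute with multiplication by $i$, so complex-tangent fields lift to complex-tangent fields. Moreover
$$[Y_1^{\rm c},Y_2^{\rm c}]=[Y_1,Y_2]^{\rm c},\qquad[Y_1^{\rm c},Y_2^{\rm v}]=[Y_1,Y_2]^{\rm v}.$$
So $TM$ is of finite type at $(0,0)$.

Let $X$ be a formal infinitesimal CR automorphism. The series $XZ_j$ are CR, so $X$ is the restriction of a formal holomorphic map $\chi(Z)$. Then $(Z,v)\mapsto(Z,v+\chi(Z))$ is a formal equivalence from $(TM,(0,0))$ to $(TM,(0,\chi(0)))$.

Take a convergent equivalence with the same 1-jet, and write its restriction to $v=0$ as $(f(Z),g(Z))$. Then $f$ is a local biholomorphism preserving $(M,0)$, and $g(Z)\in T_{f(Z)}M$ for $Z\in M$. Hence $g\circ f^{-1}$ is a holomorphic vector field whose real flow preserves $M$. Its value at $0$ is $X(0)$. With B(2), this proves B(3). ∎

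## 7. Proof of Theorem C

### Part 1

On $\mathbb R_x\times\mathbb R^{m-1}_y$, let $\mathcal V$ be spanned by
$$\partial_x+i\,\beta(x)\cdot\partial_y,\qquad\beta(x)=(1,x,\dots,x^{m-3},x^{m-1}).$$
At every $x_0$, the vectors $\beta,\beta',\dots,\beta^{(m-3)}$ are independent. So a linear change of $y$ brings $\beta(x_0+x)$ to the form $(1,x,\dots,x^{m-3},0)+O(x^{m-2})$. The manifold is therefore $(m-2)$-homogeneous.

The space $D_{m-2}$ is spanned by $\partial_x$ and the fields $\beta^{(j)}\cdot\partial_y$ with $j\le m-2$. Its dimension is a formal invariant, and it equals $m$ exactly when $x\ne0$.

### Part 2

This use of Lewy's equation goes back to Guillemin–Sternberg [GS] and Hill [H]. Let $L_0=\partial_{\bar z}-iz\partial_t$ on $\mathbb C\times\mathbb R$. Put $f(t)=e^{-1/t}$ for $t>0$ and $f(t)=0$ for $t\le0$. Since $f$ is real and not analytic at $0$, Lewy's theorem [L] says that $L_0u=f$ has no $C^1$ solution near the origin.

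On $\mathbb C\times\mathbb R\times\mathbb C$, take
$$\mathcal V=\langle L_0+f(t)\partial_w,\ \partial_{\bar w}\rangle.$$
At every point, $L_0u=f$ has a formal solution. The substitution $w\mapsto w-u$ turns $\mathcal V$ into the homogeneous structure $\langle L_0,\partial_{\bar w}\rangle$. So all germs are formally equivalent. Those at points with $t<0$ are embeddable.

If the germ at $0$ were embeddable, it would carry a CR function $Z$ with $Z_w(0)\ne0$. The level set of $Z$ through $0$ would be a smooth graph $w=u(z,t)$. Applying $L_0$ to $Z(z,t,u(z,t))$ would give $Z_w\,(L_0u-f)=0$, contradicting Lewy's theorem.

### Part 3

Define
$$q_1=2,\quad q_{j+1}=2^{5jq_j},\quad\lambda=\sum_{j\ge1}\frac1{q_j},\quad p_j=q_j\sum_{i\le j}\frac1{q_i},\quad\delta_j=p_j-\lambda q_j.$$
Then $p_j\le q_j$ are positive integers, $q_j\ge2^j$, and $0<|\delta_j|\le e^{-2jq_j}$. In particular $\lambda$ is irrational. So $Y_0=x\partial_x-\lambda y\partial_y$ is injective on power series in $x,y$ without constant term.

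Put
$$\varphi=\sum_j\sin(2^js)\,x^{p_j}y^{q_j},\qquad u=\sum_j\frac{\sin(2^js)}{\delta_j}\,x^{p_j}y^{q_j},\qquad Y=Y_0+\varphi\,\partial_w.$$
The series $\varphi$ converges for complex arguments with $|x|<1$ and $|y|e^{|\operatorname{Im}s|}<1$. The series $u$ is formal in $x,y$ and satisfies $Y_0u=\varphi$.

Let $M\subset\mathbb R^7$ be the set $|x|,|y|<1$ in the coordinates $(\xi,\eta,\zeta,x,y,s,w)$. Give it the CR structure spanned by
$$L=\partial_\xi+i(\partial_\eta+\xi\partial_\zeta+\xi^2Y).$$
The bracket $[L,\bar L]=-2i(\partial_\zeta+2\xi Y)$ never lies in $\langle L,\bar L\rangle$. So $M$ is finitely nondegenerate everywhere. Let $P_\sigma$ be the point with $s=\sigma$ and all other coordinates zero.

If $\sigma\in2\pi\mathbb Z[\tfrac12]$, then $u(x,y,s+\sigma)-u(x,y,s)$ is a finite sum. The analytic map
$$(s,w)\mapsto\big(s+\sigma,\ w+u(x,y,s+\sigma)-u(x,y,s)\big),$$
which fixes the other coordinates, preserves $L$ and sends $P_0$ to $P_\sigma$. Thus $P_\sigma\in E(P_0)$ for a dense set of $\sigma$.

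Call $\sigma$ *bad* if $\sigma\in2\pi(\tfrac13+\mathbb Z[\tfrac12])$. Bad values are also dense. For them, $|\sin(2^j\sigma)|=\sqrt3/2$ for all large $j$, so $u(x,y,\sigma)$ diverges.

*Claim. If $\sigma$ is bad, every real-valued analytic germ $F(x,y,w)$ at $0$ that is annihilated by $Y|_{s=\sigma}$ is constant.*

Suppose $F_w(0,0,w_1)\neq0$ for some small $w_1$. The level set through that point is an analytic graph $w=w_1+U(x,y)$, with $U(0)=0$ and $Y_0U=\varphi(x,y,\sigma)$. This forces $U=u(x,y,\sigma)$, which diverges. Hence $F(0,0,w)$ is constant. If $F-F(0)$ were nonzero, its part of lowest degree in $(x,y)$ would have positive degree and be annihilated by $Y_0$. This is impossible, and the claim follows.

A real-valued function $F$ satisfies $LF=0$ exactly when $F_\xi=F_\eta=F_\zeta=YF=0$. By the claim and the density of bad values, every real-valued analytic CR germ at any point $P_\sigma$ is a function of $s$ alone.

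Consequently, a real-analytic CR equivalence $(M,P_0)\to(M,P_\sigma)$ maps the CR submanifold $\{s=0\}$ onto $\{s=\sigma\}$. The first carries the nonconstant real-valued analytic CR function $w$. If $\sigma$ is bad, the claim shows that the second carries no such function near $P_\sigma$. So $P_\sigma\notin E(P_0)$ for bad $\sigma$.

Thus $E(P_0)$ meets the $s$-axis in a dense set with dense complement. It is not locally closed. ∎
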